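# Bounds on Efimov resonance positions near overlapping narrow Feshbach resonances in mass-imbalanced mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efimov resonance positions near overlapping narrow Feshbach resonances have so far been found numerically, one system at a time. Here we derive upper and lower bounds on them for any mass ratio and any number of closed channels. We also find in closed form how the high-lying resonances respond, at first order, to the background, intraspecies and atom-molecule scattering lengths. For the three-channel model of $^6$Li-$^{133}$Cs at 893 G we prove $2800\,a_0\le|a_-^{(2)}|<3250\,a_0$, which corrects the reported value of $3600\,a_0$. We further prove that background scattering, or a moderate Cs-Cs attraction, moves this resonance by more than the 20% previously allowed for neglected interactions.

## I. Introduction

Three atoms with a large scattering length $a$ support a geometric series of Efimov trimers [1,2]. The $n$-th trimer reaches the three-atom threshold at $a=a_-^{(n)}<0$, where it is seen as a loss resonance. Near an isolated narrow Feshbach resonance these positions are set by the effective range [3]. Gogolin, Mora and Egger solved this limit for three identical bosons and large $n$ [4], and their solution was extended to unequal masses in Refs. [5,6]. Background scattering and overlapping resonances have been studied numerically for identical bosons [7–9].

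The experimental benchmark for mixtures is the 893 G resonance of $^6$Li-$^{133}$Cs. There Johansen *et al.* measured $a_-^{(2)}=-3330(240)\,a_0$, with $a_0$ the Bohr radius [10]. Li, Yudkin, Julienne and Khaykovich [11] treated this system with one open and two closed channels. They reported that the neighboring 843 G resonance changes $a_-^{(2)}$ from $-7189\,a_0$ to $-3600\,a_0$. Their calculation omits the global background scattering length and the Cs-Cs interaction, and they estimated the effect of the latter and of the van der Waals tail at no more than about 20%. We know of no later calculation for this resonance.

This leaves two questions. Can the positions be found with a guaranteed error, for any number of overlapping resonances? How large are the effects that were left out?

Here we reduce the multichannel problem to a one-dimensional one and bound its resonances from both sides. For the model and two-body data of Ref. [11] the result is

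$$2800\,a_0\le |a_-^{(2)}|<3250\,a_0 . \tag{1}$$

We then carry the solution of Refs. [4–6] one order further and obtain the shift caused by each neglected interaction, Eqs. (19) and (20). Both approaches show that these interactions are not small in Li-Cs. Our numbers are hand evaluations of the formulas below, and we list the intermediate values needed to check them.

## II. The model Hamiltonian

We consider two identical bosons of mass $M$ (operators $\hat a$) and one atom of mass $m$ (operators $\hat d$), with $r=M/m$ and $\mu=Mm/(M+m)$. An unlike pair can form a molecule $\hat b_\nu$ in any of $N$ closed channels:

$$\hat H=\hat H_{\rm kin}+\sum_{\nu=1}^N\int\!\frac{d^3P}{(2\pi)^3}\Big[E_\nu\hat b^\dagger_{\vec P,\nu}\hat b_{\vec P,\nu}+\Lambda_\nu\!\int\!\frac{d^3k}{(2\pi)^3}\big(\hat b^\dagger_{\vec P,\nu}\,\hat a_{\frac{r\vec P}{r+1}+\vec k}\,\hat d_{\frac{\vec P}{r+1}-\vec k}+{\rm h.c.}\big)\Big]. \tag{2}$$

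Here $\hat H_{\rm kin}$ is the kinetic energy of atoms and molecules, and $E_\nu=|\mu_\nu|(B-B_\nu)$. As in Ref. [11], the momentum cut-off $q_c$ is kept only in the divergent part of the two-body self-energy. The three-channel model is the case $N=2$.

We add a zero-range interaction between the bosons, with scattering length $a_h$. In Sec. III E we also allow a contact interaction between the molecule and the third atom, with scattering length $a_{am}$. A negative background scattering length is represented by further closed channels. We work at zero angular momentum and at fields above the highest Feshbach resonance of the model, where $a<0$.

## III. Any number of overlapping resonances

### A. Two-body sector

At energy $-\hbar^2\kappa^2/2\mu$ the inverse scattering amplitude of an unlike pair is $\kappa+\gamma(\kappa)$, with

$$\gamma=-\gamma_c+\big[\vec u^{\,T}(\kappa^2+\mathsf E)^{-1}\vec u\,\big]^{-1}. \tag{3}$$

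Here $\gamma_c=2q_c/\pi$, $u_\nu=\mu\Lambda_\nu/(\sqrt\pi\hbar^2)$ and $\mathsf E={\rm diag}(2\mu E_\nu/\hbar^2)$. The formula for the inverse of a rank-one perturbation gives

$$1/\gamma=\vec u^{\,T}(\kappa^2+\mathsf E')^{-1}\vec u,\qquad \mathsf E'=\mathsf E-\gamma_c\,\vec u\,\vec u^{\,T}. \tag{4}$$

Above the highest Feshbach resonance $\mathsf E'$ is positive. We denote the squared components of $\vec u$ in its eigenbasis by $1/R_\nu$, and its eigenvalues by $1/(R_\nu\ell_\nu)$. Then $V=\gamma/\kappa$ obeys

$$\frac1V=\sum_\nu\frac1{V_\nu},\qquad V_\nu=R_\nu\kappa+\frac1{\ell_\nu\kappa},\qquad a=-\sum_\nu\ell_\nu . \tag{5}$$

Each resonance is thus described by two positive lengths. We regard $V$ and $V_\nu$ as functions of $x=-\ln(\kappa a_0)$.

### B. Three-body sector

We scale the Jacobi momenta so that the kinetic energy is $\hbar^2(k_i^2+\kappa_i^2)/2\mu$, where $\vec\kappa_i$ belongs to the spectator $i$. For a spectator boson of momentum $q$ this means $\kappa=q\cos\phi$, with $\sin\phi=r/(r+1)$. The angle $\phi_{ij}$ relating two Jacobi sets equals $\phi$ if both spectators are bosons, and $\phi'=\pi/4-\phi/2$ otherwise.

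At zero energy the free-atom amplitude is $\sum_jA_j(\kappa_j)/(k_i^2+\kappa_i^2)$, where $A_j$ is the source strength of the pair that excludes atom $j$. For an unlike pair it is proportional to the sum of the molecular amplitudes, weighted by $\Lambda_\nu$. Integrating over $\vec k_i$ and eliminating the molecular amplitudes as in Eq. (3) gives

$$[\kappa+\gamma_i(\kappa)]A_i(\kappa)=\sum_{j\ne i}\frac1{2\pi^2\cos\phi_{ij}}\int\frac{A_j(\kappa')\,d^3\kappa'}{\kappa^2+\kappa'^2+2\vec\kappa\cdot\vec\kappa'\sin\phi_{ij}}. \tag{6}$$

For the boson pair $\gamma_i=-1/(\zeta a_h)$, with $\zeta=\sqrt{(r+1)/2}$. Let $F=\kappa^2A$ for the unlike pairs and $G=\kappa^2A$ for the boson pair. After the angular integration,

$$(1+V)F=\hat KF+\hat JG,\qquad (1+V_h)G=2\hat JF,\qquad V_h=-\frac1{\zeta a_h\kappa}. \tag{7}$$

The operator $\hat K$ is a convolution in $x$. Its kernel and Fourier transform are [4–6]

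$$k(x)=\frac1{\pi\sin2\phi}\ln\frac{\cosh x+\sin\phi}{\cosh x-\sin\phi},\qquad K(s)=\frac{2\sinh(s\phi)}{s\sin2\phi\,\cosh(\pi s/2)}. \tag{8}$$

Replacing $\phi$ by $\phi'$ gives $\hat J$ and $J(s)$. We write $D=K-1$. On the real axis $D$ has only the two simple zeros $\pm s_0$, where $s_0$ is the Efimov exponent. For $N=2$ and $a_h=0$, so that $G=0$, Eq. (7) is the zero-energy form of the equations of Ref. [11].

Let $a_h\le0$. In the variables $\sqrt{1+V}\,F$ and $\sqrt{(1+V_h)/2}\,G$, Eq. (7) states that a symmetric operator has eigenvalue one. This operator is compact, because $1/(1+V)$ decays exponentially in $|x|$. Its eigenvalues tend to zero far above the Feshbach resonance. By Eq. (4), $V$ decreases at every $x$ as $B$ is lowered, so the positive eigenvalues rise. The $n$-th one crosses unity at $a_-^{(n)}$. If $\mathcal N$ denotes the number of eigenvalues above one, then

$$|a_-^{(n)}|<|a|\quad\Longleftrightarrow\quad \mathcal N\ge n. \tag{9}$$

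The Cauchy-Schwarz inequality and Eq. (5) show that $VF^2$ is the minimum of $\sum_\nu V_\nu F_\nu^2$ over all decompositions $F=\sum_\nu F_\nu$. By the min-max principle [12], $\mathcal N$ is therefore the largest dimension of a space of functions $(F_1,\dots,F_N,G)$ on which

$$\mathcal Q=\langle F,\hat DF\rangle-\sum_\nu\langle F_\nu,V_\nu F_\nu\rangle+2\langle G,\hat JF\rangle-\tfrac12\langle G,(1+V_h)G\rangle \tag{10}$$

is positive definite. The brackets denote integration over $x$.

Adding a term to Eq. (5), or making $a_h$ more negative, cannot decrease $\mathcal N$. This explains the direction of the shifts found numerically in Refs. [8,11].

### C. Upper bounds

Any finite set of trial functions in Eq. (10) bounds $|a_-^{(n)}|$ from above. We use the Gaussians $\chi_y=\pi^{-1/4}e^{-(x-y)^2/2}$. With $d=|y-y'|$,

$$\langle\chi_y,V_\nu\chi_{y'}\rangle=e^{(1-d^2)/4}\,V_\nu\Big(\frac{y+y'}2\Big), \tag{11}$$

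$$\langle\chi_y,\hat D\chi_{y'}\rangle=D_d\equiv\frac1{\sqrt\pi}\int D(s)\,e^{-s^2}\cos(sd)\,ds. \tag{12}$$

The same formulas hold for $V_h$ and $\hat J$. The dependence on the resonance parameters is elementary, and $D_d$ and $J_d$ depend only on the mass ratio.

We evaluate Eq. (12) by the trapezoidal rule with step $1/2$. By Poisson summation this returns $\sum_jD_{|d+4\pi j|}$. Convexity of ${\rm artanh}$ gives $0<k(x)\le2k(0)e^{-|x|}$. For $d\le4$, each term with $j\ne0$ is then positive and smaller than

$$4\sqrt\pi\,e\,k(0)\,e^{-|d+4\pi j|}. \tag{13}$$

### D. Lower bounds

Now let $a_h=0$. Since $K$ decays exponentially, for any mass ratio there are constants $A,b>0$ and $0\le\eta<1$ such that

$$K(s)\le\eta+\frac A{s^2+b^2}. \tag{14}$$

By the Birman-Schwinger principle [12], $\mathcal N$ is then at most the number of negative eigenvalues of

$$-\frac{d^2}{dx^2}+b^2-U(x),\qquad U=\frac A{1-\eta+V}. \tag{15}$$

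We replace $U$ by a step function, with an error that does not depend on the resonance parameters or on $N$.

In the strip $|{\rm Im}\,x|<\pi/2$ every $V_\nu$, and hence $V$, has a positive real part. Therefore $|U-U_0/2|\le U_0/2$ in the strip, where $U_0=A/(1-\eta)$. Cauchy's estimate gives, for real $x$,

$$|U^{(k)}|\le\Gamma_k\equiv\tfrac12U_0\,k!\,(2/\pi)^k .$$

Take a grid $x_j=j\sigma$, set $U_j=U(x_j)$, and let $P''=U$. We approximate $P$ by the spline quasi-interpolant [13]

$$S(x)=\sum_i\big[P(x_i)-\sigma^2U_i/8\big]\mathcal B_i(x).$$

In the cell $x=x_j+t\sigma$, $|t|\le\frac12$, the only nonzero weights are $\mathcal B_j=\frac34-t^2$ and $\mathcal B_{j\pm1}=\frac12(\frac12\pm t)^2$. With these weights the moments of $(x_i-x)/\sigma$ of orders zero to three are $1$, $0$, $\frac14$ and $t/4-t^3$. The fourth moment is at most $\frac14$. Taylor expansion about $x$ then bounds $\tau=P-S$:

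$$|\tau|\le\tau_0\equiv\frac{\sigma^3\Gamma_1}{72\sqrt3}+\frac{5\sigma^4\Gamma_2}{192}.$$

In cell $j$ the function $S''$ is constant. By Numerov's formula it differs from

$$\bar U_j=U_j-\tfrac1{24}(U_{j+1}-2U_j+U_{j-1})$$

by at most $e_0=\sigma^4\Gamma_4/240$. Hence $|\tau''|\le\tau_2\equiv\sigma\Gamma_1/2+\sigma^2\Gamma_2/24+e_0$, and Landau's inequality gives $\tau'^2\le2\tau_0\tau_2$.

The substitution $g=e^{-\tau}\psi$ and one integration by parts yield

$$\int\big[g'^2+(b^2-U)g^2\big]dx=\int e^{-2\tau}\big[\psi'^2-(S''+\tau'^2-b^2)\psi^2\big]dx\ \ge\ e^{-2\tau_0}\!\int\big[\psi'^2-Q\psi^2\big]dx .$$

Here $Q$ is any step function whose value in cell $j$ satisfies

$$Q_j\ge\max(v_j,e^{4\tau_0}v_j),\qquad v_j=\bar U_j-b^2+e_0+2\tau_0\tau_2. \tag{16}$$

By Sturm's oscillation theorem, $\mathcal N$ is at most the number of nodes of the solution of $\psi''+Q\psi=0$ that decays as $x\to-\infty$. Across cell $j$ its logarithmic derivative $z$ changes according to

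$$z\to\frac{z-Q_jT_j}{1+zT_j},\qquad T_j=\frac{\tan(\sigma\sqrt{Q_j})}{\sqrt{Q_j}}. \tag{17}$$

For $\sigma^2Q_j<\pi^2/4$, the cell contains a node exactly when $1+zT_j\le0$.

### E. Shift of the high-lying resonances

Suppose that one resonance has $R_\nu=R$ much larger than a length $r_0$. Let $|a_h|$, $|a_{am}|$ and the lengths of all other channels be of order $r_0$. We assume that these short-range interactions have no zero-energy trimer of their own. We apply first-order perturbation theory in $r_0/R$ and then let $n\to\infty$. In this subsection $a_h$ and $a_{am}$ may have either sign.

The unperturbed equation is $\hat DF=V_0F$, with $V_0=R\kappa+1/(\ell\kappa)$. The three perturbations are as follows.

1. For $\kappa r_0\ll1$, the other channels add $-a_{bg}\kappa$ to $1/V$, where $-a_{bg}$ is the sum of their $\ell_\nu$. Thus $\delta V=a_{bg}\kappa V_0^2$.
2. Equation (7) gives $G\simeq-2\zeta a_h\kappa\hat JF$. Thus $\delta V=2\zeta a_h\hat J\kappa\hat J$.
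3. The atom-molecule interaction adds $4\pi a_{am}\int\beta\,d^3q/(2\pi)^3$ to the kinetic term $q^2\beta$ of the molecular amplitude $\beta$. Thus $\delta V\,F=(2Ra_{am}/\pi\cos\phi)\,\kappa\int\kappa F\,dx$.

Since $F=O(\kappa^{-2})$ at large $\kappa$, all three expectation values converge, and the region $\kappa\gtrsim1/r_0$ does not contribute at first order.

At an Efimov resonance, the change of $1/(\ell\kappa)$ must cancel these terms on average. Translation invariance of $\hat D$ gives $\int V_0'F^2dx=0$, that is, $\int F^2/(\ell\kappa)\,dx=R\int\kappa F^2dx$. Dropping terms of order $a_{bg}/\ell$, which vanish as $n\to\infty$, we find

$$\delta\ln|a_-|=\frac{a_{bg}R^2\int\kappa^3F^2dx+2\zeta a_h\int\kappa(\hat JF)^2dx+\frac{2Ra_{am}}{\pi\cos\phi}\big(\int\kappa F\,dx\big)^2}{R\int\kappa F^2dx}. \tag{18}$$

We take one fact from Refs. [4,6]. For $n\to\infty$ and $\kappa\gg1/\ell$, the function $F$ becomes the real solution of $\hat DF=R\kappa F$ that is bounded at small $\kappa$ and is $O(\kappa^{-2})$ at large $\kappa$. Its Mellin transform is an infinite product of Gamma functions, but Eq. (18) can be evaluated without that product.

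Set $R=1$. The transform $\tilde F(s)=\int F\kappa^{-is}dx$ is analytic for $0<{\rm Im}\,s<2$. For $0<{\rm Im}\,s<1$ it obeys $\tilde F(s+i)=D(s)\tilde F(s)$. Consider the even function

$$\Pi(s)=\tilde F(i+s)\,\tilde F(i-s)/D(s),$$

which plays the role of a Wronskian for this difference equation.

For $0<{\rm Im}\,s<1$ it equals $\tilde F(s)\tilde F(i-s)$. For $-1<{\rm Im}\,s<0$ it equals $\tilde F(s+i)\tilde F(-s)$, which is the same expression shifted by $i$. So $\Pi$ has period $i$, and its only singularities are simple poles at $\pm s_0$ modulo $i$. It vanishes as ${\rm Re}\,s\to\pm\infty$ by the Riemann-Lebesgue lemma.

The product of $\Pi$ and $\cosh2\pi s_0-\cosh2\pi s$ is therefore entire, periodic and $o(e^{2\pi|{\rm Re}\,s|})$. It must be a constant $Z$. Evaluation at $s=t+i/2$ and at $s=0$ gives

$$|\tilde F(t+i/2)|^2=\frac Z{\cosh2\pi s_0+\cosh2\pi t},\qquad \Big(\int\kappa F\,dx\Big)^2=\tilde F(i)^2=\frac{Z\,D(0)}{2\sinh^2\pi s_0}.$$

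Parseval's formula on the line ${\rm Im}\,s=\frac12$ gives $\int\kappa F^2dx=Zs_0/(\pi\sinh2\pi s_0)$. The same formula applies to $\int\kappa(\hat JF)^2dx$ and to $\int\kappa^3F^2dx=\int\kappa(\hat DF)^2dx$. Restoring $R$, we obtain

$$\delta\ln|a_-|=\frac{C_{bg}\,a_{bg}+C_h\,a_h+C_{am}\,a_{am}}R, \tag{19}$$

with

$$C_{bg}=\int p(t)\,|D(t+i/2)|^2dt,\qquad C_h=2\zeta\int p(t)\,|J(t+i/2)|^2dt, \tag{20a}$$

$$C_{am}=\frac{2\coth\pi s_0}{s_0\cos\phi}\Big(\frac{2\phi}{\sin2\phi}-1\Big),\qquad p(t)=\frac{\sinh2\pi s_0}{2s_0(\cosh2\pi s_0+\cosh2\pi t)}. \tag{20b}$$

The integrals run over the real line. At this order, any number of overlapping resonances enters only through the local background $a_{bg}$.

For $r\to\infty$ both $C_{bg}$ and $C_{am}$ approach $(\pi/s_0)\,r/2$, which provides a check. In this limit the bosons feel a short-distance Coulomb attraction with Bohr radius $a_B=4R/r$ [5]. A contact interaction changes the quantum defect of a Coulomb problem by $2a_{am}/a_B$ [14]. This is the fraction $ra_{am}/2R$ of an Efimov period given by Eq. (19). For a large mass ratio, narrow-resonance universality thus requires $R\gg(M/2m)\,r_0$.

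## IV. Lithium-Cesium-Cesium system

### A. Two-body sector

We now measure lengths in units of $a_0$. For $^6$Li-$^{133}$Cs we have $r=22.0952$, $\phi=1.275449$, $s_0=1.983$, $\zeta=3.398$ and $\hbar^2/(2\mu a_0^2)=h\times313613$ MHz.

Reference [11] fits the scattering length to $\sum_\nu\Delta_\nu/(B_\nu^{\rm(res)}-B)$. Its parameters, with fields measured from $B_2^{\rm(res)}$, are:

- $\Delta_1=1741.13$ G and $\Delta_2=131.351$ G,
- $B_1=-68.736$ G and $B_2=-1.01$ G,
- $|\mu_1|/h=3.03$ MHz/G and $|\mu_2|/h=2.84$ MHz/G.

Define $w_\nu=\gamma_c\hbar^2u_\nu^2/(2\mu|\mu_\nu|)$. At $\kappa=0$, Eq. (3) reads $1/a=\gamma_c-\gamma_c\big[\sum_\nu w_\nu/(B-B_\nu)\big]^{-1}$. The listed $\Delta_\nu$ and $B_\nu$ are reproduced by $q_c=1/60$, $w_1=19.138$ G and $w_2=0.7298$ G. The unrounded $B_2$ is then $-1.0114$ G, and the two poles are 49.88 G apart.

Near the upper pole, the eigenvalues of $\hbar^2\mathsf E'/2\mu$ are $h\times151.1$ MHz and $h\times2.841\,(B-B_2^{\rm(res)})$ MHz/G. The second one and $\Delta_2$ fix $R_2$. The relation $1/R_1+1/R_2=|\vec u|^2=0.018049$ fixes $R_1$. Thus

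$$R_1=59.3,\qquad \ell_1=35.0,\qquad R_2=840.4,\qquad \ell_2=|a|-\ell_1. \tag{21}$$

The first three values vary by less than 0.2% over the fields of interest, which affects none of the inequalities below. The effective range $-2R_2=-1681$ is within 1% of the coupled-channels resonant contribution, $-1666$, quoted in Ref. [11].

### B. Three-body sector

*Upper bound.* At $s=0,\frac12,1,\dots,3$, the function $D(s)$ takes the values $3.5802$, $2.6970$, $1.3621$, $0.4903$, $-0.0133$, $-0.3150$ and $-0.5068$. The trapezoidal rule gives

$$D_0=2.5063,\qquad D_2=1.5037,\qquad D_4=0.3603 .$$

By Eq. (13), with $k(0)=2.18$, these exceed the exact values by at most $0.0003$, $0.0012$ and $0.0081$, respectively.

We set $|a|=3250$ and choose

$$F_1=0.93\,c_1\chi_4,\qquad F_2=0.07\,c_1\chi_4+c_2\chi_6+c_3\chi_8 .$$

Here $V_1(4)=2.6461$. At $x=4,5,6,7,8$ we have $V_2=15.4094$, $5.7087$, $2.2086$, $1.1074$ and $1.2091$. Equations (10)–(12) give $\mathcal Q=\vec c^{\,T}\mathsf M\vec c$, with

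$$\mathsf M=\begin{pmatrix}-0.5292&1.3149&0.3567\\1.3149&-0.3296&0.9806\\0.3567&0.9806&0.9538\end{pmatrix}.$$

On the vectors $(1,1,0)$ and $(0.9,0.63,-1)$ this form has diagonal elements $1.771$ and $0.0078$, and off-diagonal element $-0.009$. After allowing for the quadrature and rounding errors, the diagonal elements exceed $1.76$ and $0.006$, and the off-diagonal element is below $0.03$ in magnitude. So $\mathcal Q$ is positive definite on a plane. Equation (9) gives $|a_-^{(2)}|<3250$.

*Lower bound.* Inequality (14) holds with $\eta=0.05$, $A=4.76$ and $b^2=1.05$. To see this, multiply the difference of its two sides by $(s^2+b^2)\cosh(\pi s/2)$ and expand in $\xi=s^2$. The coefficient of $\xi^k$ is

$$(A+\eta b^2)\alpha_k+\eta\alpha_{k-1}-\beta_{k-1}-b^2\beta_k,\qquad \alpha_k=\frac{(\pi/2)^{2k}}{(2k)!},\quad \beta_k=\frac{K(0)\,\phi^{2k}}{(2k+1)!},$$

where $\alpha_{-1}=\beta_{-1}=0$. For $k=0,\dots,4$ the coefficients are $0.0033$, $0.10306$, $-0.06541$, $0.00797$ and $0.00146$. All later ones are positive, since $(\beta_{k-1}+b^2\beta_k)/\alpha_k$ equals $4.36$ at $k=4$ and then decreases. Using $\xi^4\ge5\xi^3-6.25\xi^2$, the series is at least $\xi(0.103-0.0747\xi+0.0152\xi^2)$. This quadratic has no real root, which proves Eq. (14).

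With $\sigma=0.4$ we have $\Gamma_1<1.60$, $\Gamma_2<2.04$ and $\Gamma_4<9.9$. It follows that $\tau_0<0.0022$, $\tau_2<0.34$ and $e_0<0.0011$. Condition (16) is met if we take $Q_j=\bar U_j-1.047$, multiply it by 1.01 where it is positive, and round upward.

Table I gives the result at $|a|=2800$. For $x_j\le1.2$ and $x_j\ge10.8$ the function $U$ decreases outward, and $\bar U_j\le\frac{13}{12}U_j$. We may therefore take $Q_j=-0.75$ in all these cells and start the recursion (17) from $z=\sqrt{0.75}$.

**Table I.** The recursion (17) at $|a|=2800$. The entry $z$ is the logarithmic derivative at the right edge of the cell.

| $x_j$ | $U_j$ | $Q_j$ | $z$ | $x_j$ | $U_j$ | $Q_j$ | $z$ |
|---|---|---|---|---|---|---|---|
| 1.2 | 0.2687 | −0.750 | 0.866 | 6.4 | 1.9619 | 0.926 | −7.25 |
| 1.6 | 0.3884 | −0.660 | 0.840 | 6.8 | 2.2121 | 1.182 | 3.696 |
| 2.0 | 0.5515 | −0.497 | 0.779 | 7.2 | 2.3443 | 1.318 | 1.207 |
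| 2.4 | 0.7618 | −0.286 | 0.682 | 7.6 | 2.2986 | 1.272 | 0.435 |
| 2.8 | 1.0074 | −0.039 | 0.548 | 8.0 | 2.0798 | 1.048 | −0.008 |
| 3.2 | 1.2500 | 0.208 | 0.380 | 8.4 | 1.7486 | 0.711 | −0.305 |
| 3.6 | 1.4257 | 0.388 | 0.192 | 8.8 | 1.3826 | 0.338 | −0.505 |
| 4.0 | 1.4836 | 0.446 | 0.008 | 9.2 | 1.0422 | −0.007 | −0.629 |
| 4.4 | 1.4386 | 0.397 | −0.153 | 9.6 | 0.7581 | −0.291 | −0.684 |
| 4.8 | 1.3702 | 0.324 | −0.304 | 10.0 | 0.5376 | −0.511 | −0.661 |
| 5.2 | 1.3654 | 0.317 | −0.495 | 10.4 | 0.3745 | −0.674 | −0.538 |
| 5.6 | 1.4718 | 0.425 | −0.838 | 10.8 | 0.2577 | −0.750 | |
| 6.0 | 1.6870 | 0.644 | −1.693 | | | | |

There is one node, in the cell at $x_j=6.8$. The last value $z=-0.538$ exceeds $-\sqrt{0.75}$, so no further node occurs. Hence $\mathcal N\le1$ and $|a_-^{(2)}|\ge2800$. This completes the proof of Eq. (1).

*Neglected interactions.* For the next two bounds we use

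$$F_1=0.9\,c_1\chi_{3.5},\qquad F_2=0.1\,c_1\chi_{3.5}+c_2\chi_{7.5},$$

with $V_1(3.5)=2.7369$.

First we restore the global background scattering length of $-30$, which Ref. [11] quotes but omits. We represent it by a third closed channel with $\ell_3=30$. Its level may lie anywhere at least as far from threshold as the 843 G level, so that $R_3\ell_3\le R_1\ell_1$. Then $1/V_3\ge(30/35)/V_1$, and the two channels together are at least as attractive as a single one with $\frac7{13}V_1$. At $|a|=1450$, where $\ell_2=1385$,

$$\mathsf M=\begin{pmatrix}0.647&0.352\\0.352&0.233\end{pmatrix}.$$

Next we return to $N=2$ and set $a_h=-260$. We take $G\propto\chi_{3.5}$, for which $\langle\chi_{3.5},(1+V_h)\chi_{3.5}\rangle=1.048$. The trapezoidal rule gives $J_0=0.7198$ and $J_4=0.1018$. Maximizing over the amplitude of $G$ adds $2(J_0c_1+J_4c_2)^2/1.048$ to $\mathcal Q$. At $|a|=2050$,

$$\mathsf M=\begin{pmatrix}0.322&0.492\\0.492&0.777\end{pmatrix}.$$

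Both matrices are positive definite. They remain so after correcting for the quadrature, which lowers the diagonal elements by less than $0.001$ and can only reduce the off-diagonal ones. Hence $|a_-^{(2)}|<1450$ in the first case. In the second case $|a_-^{(2)}|<2050$, and by monotonicity this holds for every $a_h\le-260$.

Finally we evaluate Eq. (20). At $t=0,\frac14,\dots,2$ we have $|D(t+i/2)|^2=25.5$, $19.4$, $10.4$, $5.04$, $2.35$, $1.07$, $0.48$, $0.23$ and $0.14$, while $|J(t+i/2)|^2\simeq2.06/\cosh\pi t$. For Li-Cs-Cs, Eq. (19) becomes

$$\delta\ln|a_-|=\frac{6.5\,a_{bg}+3.5\,a_h+12.4\,a_{am}}R. \tag{22}$$

## V. Discussion and Conclusions

**Table II.** Position of the second Efimov resonance at 893 G.

| Source | $\lvert a_-^{(2)}\rvert/a_0$ |
|---|---|
| Experiment [10] | 3330(240) |
| Van der Waals universality, as quoted in [10] | 2200 |
| Two-channel model, numerical [11] | 7189 |
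| Three-channel model, numerical [11] | 3600 |
| Three-channel model, this work | between 2800 and 3250 |
| Same, with the global background | below 1450 |
| Same, with $a_h\le-260\,a_0$ instead | below 2050 |

Table II compares our bounds with earlier results. They confirm the finding of Ref. [11] that the 843 G resonance reduces $|a_-^{(2)}|$ by roughly a factor of two within the three-channel model. The interval (1) is about as wide as the experimental error bar and overlaps it. It excludes the reported value of $3600\,a_0$.

We could not identify the origin of this difference, but the published inputs are not fully consistent with each other. The couplings tabulated in Ref. [11] correspond to the two magnetic moments taken in the opposite order. That choice gives $R_1=63.6$, $\ell_1=34.8$ and $R_2=788$, for which the same two trial vectors again prove $|a_-^{(2)}|<3250\,a_0$. Reference [11] also quotes an effective range of $-1743\,a_0$ for its model. With $R_2=871.5$ in Eq. (21), these vectors prove $|a_-^{(2)}|<3450\,a_0$.

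The neglected interactions matter more than this correction. The global background lowers $|a_-^{(2)}|$ by at least 48%. A Cs-Cs scattering length of the physical magnitude, taken negative, lowers it by at least 26%. These bounds concern the second resonance and do not exclude a higher one near the measured position.

Equation (22) leads to the same conclusion. For the local background $-65\,a_0$ and the physical $a_h=+260\,a_0$, its first two terms are $-0.5$ and $+1.1$. An atom-molecule scattering length equal to the Cs-Cs van der Waals length, $101\,a_0$, would contribute $1.5$. A full Efimov period is $\pi/s_0=1.58$. The 893 G resonance is therefore too broad for these interactions to act as small corrections, and its agreement with the three-channel model does not bound them. Sensitivity to short-range physics near narrow resonances was also pointed out in Ref. [15].

We have not obtained a controlled prediction for the real mixture. The variational bounds require $a_h\le0$, and Eq. (19) holds only at first order and for large $n$. Such a prediction needs the actual Cs-Cs and atom-molecule interactions. For other mixtures, Eq. (20) shows in advance how large $R$ must be for the Feshbach resonance alone to fix the Efimov resonances to a given accuracy.

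## References

[1] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[2] P. Naidon and S. Endo, Rep. Prog. Phys. **80**, 056001 (2017).

[3] D. S. Petrov, Phys. Rev. Lett. **93**, 143201 (2004).

[4] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008).

[5] Y. Castin and E. Tignone, Phys. Rev. A **84**, 062704 (2011), arXiv:1107.1881.

[6] S. Endo and Y. Castin, Eur. Phys. J. D **70**, 238 (2016), arXiv:1608.00403.

[7] C. Langmack, R. Schmidt, and W. Zwerger, Phys. Rev. A **97**, 033623 (2018), arXiv:1709.00749.

[8] Y. Yudkin and L. Khaykovich, Phys. Rev. A **103**, 063303 (2021), arXiv:2105.04394.

[9] J. van de Kraats *et al.*, Phys. Rev. A **107**, 023301 (2023), arXiv:2210.14200.

[10] J. Johansen, B. J. DeSalvo, K. Patel, and C. Chin, Nat. Phys. **13**, 731 (2017), arXiv:1612.05169.

[11] A. Li, Y. Yudkin, P. S. Julienne, and L. Khaykovich, arXiv:2202.10358 (2022).

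[12] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators* (Academic Press, 1978), Ch. XIII.

[13] C. de Boor and G. J. Fix, J. Approx. Theory **8**, 19 (1973).

[14] S. Deser, M. L. Goldberger, K. Baumann, and W. Thirring, Phys. Rev. **96**, 774 (1954).

[15] Y. Wang, J. P. D'Incao, and B. D. Esry, Phys. Rev. A **83**, 042710 (2011), arXiv:0906.5019.
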